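# Lifting of anticanonical sections and obstructions for manifolds with nef anticanonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano asked whether a projective manifold with nef anticanonical bundle and $H^1(\mathcal O)=0$ has unobstructed deformations. When the anticanonical bundle is semiample, we show by $T^1$-lifting that the deformations preserving the anticanonical fibration are unobstructed, and we identify their tangent space. We then show that the answer to the question is negative in every dimension $\ge 3$. Moreover, every singularity of finite type over $\mathbb Z$ occurs, up to smooth factors, as the Kuranishi space of a smooth rational variety with nef anticanonical bundle.

---

The sign of the canonical bundle of a complex projective manifold $X$ strongly influences its Kuranishi space $\operatorname{Def}(X)$. This space is smooth when $-K_X$ is ample, by Kodaira–Nakano vanishing. It is smooth when $K_X$ is torsion, by the Bogomolov–Tian–Todorov theorem and its extension in [R1, Ka]. Sano [S] proved that it is smooth when $-K_X$ is nef and big. When $K_X$ is ample, by contrast, it can be arbitrarily singular [V].

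In the three unobstructed cases $-K_X$ is nef. Nefness alone does not suffice, since the product of an abelian surface with $\mathbb P^1$ is obstructed [KS]. The obstructed classes in that example come from $H^1(\mathcal O_X)$, and Sano posed the following problem [S, Problem 2.13], which to our knowledge has remained open.

> If $X$ is a projective manifold with $-K_X$ nef and $H^1(X,\mathcal O_X)=0$, is $\operatorname{Def}(X)$ smooth?

He proved that it is when some $|-mK_X|$ contains a smooth divisor $D$ with $H^1(N_{D/X})=0$ [S, Theorem 2.2].

We settle the problem, and also prove a positive result using the principle of Ran [R2]: a deformation problem is unobstructed once its first-order deformations are given by Hodge theory. For $-K_X$ semiample, with anticanonical fibration $f:X\to B$, this principle shows that the kernel of the natural map
$$H^1(T_X)\longrightarrow \operatorname{Hom}(\Omega_B,R^1f_*\mathcal O_X)$$
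is the tangent space to a smooth subspace of $\operatorname{Def}(X)$ (Theorem 1.4). This contains the three unobstructedness theorems above. It also leaves one possible source of obstructions, namely vector fields on $B$ with coefficients in $R^1f_*\mathcal O_X$.

Such obstructions do occur. We give a rational threefold with $|-K_X|$ base-point free whose Kuranishi space is $\{xy=0\}\subset\mathbb C^{11}$, and no example of smaller dimension exists (Theorem 2.1). We then use unobstructed manifolds supplied by Theorem 1.4 to prove that rational manifolds with nef anticanonical bundle satisfy Murphy's law in the sense of [V] (Theorem 2.3). All these examples are simply connected, so the failure is not caused by an irregular étale cover.

## 1. Generalities

We work over $\mathbb C$. The letter $A$ denotes a local Artin $\mathbb C$-algebra, and $X_A$ a deformation over $A$ of a projective manifold $X$ of dimension $n$. Put $L=K_X^{-1}$ and $L_A=K_{X_A/A}^{-1}$.

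We say that a vector bundle $\mathcal F$ on $X_A$ has *invariant cohomology* if all the $H^q(X_A,\mathcal F)$ are free $A$-modules. These modules are computed universally by a bounded complex of finite free modules, so they then commute with base change. By relative duality, $K_{X_A/A}\otimes\mathcal F^\vee$ then has invariant cohomology as well.

We use two standard results.

* *Deligne's theorem* [D, 5.5]. For a smooth proper morphism in characteristic zero, the direct images of the relative $\Omega^p$ are locally free and commute with base change, and the Hodge–de Rham spectral sequence degenerates.
* *The $T^1$-lifting theorem* [R1, R2, Ka, FM]. Consider a deformation functor with a hull. For an object $\xi$ over $A$, let $T^1(\xi/A)$ be the set of isomorphism classes of its extensions to $A[\epsilon]/(\epsilon^2)$. Suppose that for every $j\geq1$ and every object over $\mathbb C[t]/(t^{j+1})$, restriction to $\mathbb C[t]/(t^j)$ is surjective on $T^1$. Then the functor is smooth.

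**Lemma 1.1.** *Let $M_A$ be a line bundle on $X_A$. Suppose that $M_A^N$ has a section whose zero scheme is a divisor smooth over $A$, possibly empty. Then $M_A^{-j}$ has invariant cohomology for $0\le j<N$.*

*Proof.* The associated cyclic cover $\pi:\widetilde X_A\to X_A$ is smooth and proper over $A$, and $\pi_*\mathcal O=\bigoplus_{0\le j<N}M_A^{-j}$. Apply Deligne's theorem. ∎

The next statement is a form of the known unobstructedness of a manifold with a smooth pluri-anticanonical divisor [KKP, S, I]. We need to deform the section rather than its divisor, so we include the proof.

**Proposition 1.2.** *Let $m\ge2$, and let $s\in H^0(X,L^m)$ have smooth zero divisor, possibly empty. Then the functor of deformations $(X_A,\ s_A\in H^0(L_A^m))$ of $(X,s)$ is smooth.*

*Proof.* This functor has a hull by Schlessinger's criteria. Fix $(X_A,s_A)$ and let $D_A$ be the divisor of $s_A$, which is smooth over $A$. All vector fields and forms below are relative to $A$.

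An extension to $A[\epsilon]$ is given by a Čech cocycle of vector fields $v_{\alpha\beta}$ and local sections $s_A+\epsilon\sigma_\alpha$ with $\sigma_\alpha-\sigma_\beta=\operatorname{Lie}_{v_{\alpha\beta}}s_A$. Hence $T^1$ is the first hypercohomology group of the complex, in degrees $0$ and $1$,
$$T_{X_A}\longrightarrow L_A^m,\qquad v\longmapsto \operatorname{Lie}_vs_A .$$
The induced map $N_{D_A}\to L_A^m|_{D_A}$ is an isomorphism. We may therefore replace this complex by the subcomplex
$$T_{X_A}(-\log D_A)\longrightarrow \mathcal O_{X_A}\, s_A. \tag{1.1}$$

Let $\pi:\widetilde X_A\to X_A$ be the cover obtained by extracting an $m$th root $y\in H^0(\pi^*L_A)$ of $s_A$. The inverse of $y$ defines a meromorphic $n$-form $\Omega$ on $\widetilde X_A$, which is an eigenvector for a character $\chi$ of the Galois group. Near $D_A$, choose analytic coordinates in which $D_A=\{z_1=0\}$ and the cover is $w^m=z_1$. Up to an invariant unit,
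$$\Omega=w^{m-2}\,dw\wedge dz_2\wedge\dots\wedge dz_n .$$
Thus $\Omega$ is regular and generates the $\chi$-part of $\pi_*\Omega^n_{\widetilde X_A}$. Its contractions with $z_1\partial_1,\partial_2,\dots,\partial_n$ form a basis of the $\chi$-part of $\pi_*\Omega^{n-1}_{\widetilde X_A}$. Moreover
$$d(\iota_v\Omega)=\operatorname{Lie}_v\Omega=-\frac1m\,\frac{\operatorname{Lie}_vs_A}{s_A}\,\Omega .$$
So (1.1) is isomorphic to the $\chi$-part of $\pi_*(\Omega^{n-1}\xrightarrow{d}\Omega^n)$, and
$$T^1\big((X_A,s_A)/A\big)\cong F^{n-1}H^n_{\mathrm{dR}}(\widetilde X_A/A)^\chi,$$
compatibly with change of $A$. By Deligne's theorem the right side is free and commutes with base change. The $T^1$-lifting theorem now applies. ∎

For the rest of this section assume that $L$ is semiample. The ring $R=\bigoplus_{j\ge0}H^0(X,L^j)$ is then finitely generated and defines the *anticanonical fibration* $f:X\to B=\operatorname{Proj}R$. We have $f_*\mathcal O_X=\mathcal O_B$, and the general fibre has torsion canonical bundle. Applying a cocycle of vector fields to functions pulled back from $B$ gives a map
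$$\rho:H^1(X,T_X)\longrightarrow\operatorname{Hom}(\Omega_B,R^1f_*\mathcal O_X).$$
Here $\rho(\xi)(dg)$ is the obstruction to lifting $f^*g$, locally over $B$, to the first-order deformation $X_\xi$.

**Definition 1.3.** A deformation $X_A$ is *anticanonical* if $H^0(X_A,L_A^j)\to H^0(X,L^j)$ is surjective for all $j\ge0$. We write $\operatorname{Def}^{\mathrm{ac}}(X)\subset\operatorname{Def}(X)$ for the closed subspace parametrizing such deformations.

To see that this subspace exists, compute the direct images of $L^j$ on the Kuranishi family by a complex of free modules whose differentials vanish at the origin. By Nakayama's lemma, all sections of $L^j$ lift over $A$ exactly when the first differential vanishes over $A$. The entries of these differentials, for all $j$, generate the ideal of $\operatorname{Def}^{\mathrm{ac}}(X)$.

**Theorem 1.4.** *Let $X$ be a projective manifold with $-K_X$ semiample. Then:*

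(i) *$\operatorname{Def}^{\mathrm{ac}}(X)$ is smooth;*

(ii) *its tangent space is $\ker\rho$;*

(iii) *if $X_A$ is anticanonical and $M_A^k\cong L_A$ with $k\geq1$, then $M_A^a$ has invariant cohomology for every $a\in\mathbb Z$.*

*Proof.* (i) Choose $m\geq2$ such that $L^m$ is globally generated and $R$ is generated in degrees $\le m-2$. Let $s\in H^0(L^m)$ be general, and let $(X_A,s_A)$ be any deformation of $(X,s)$. By Lemma 1.1, $L_A^{-j}$ has invariant cohomology for $0\le j\le m-1$. By duality, so does $K_{X_A/A}\otimes L_A^{j}=L_A^{j-1}$. Hence the generators of $R$ lift, and $X_A$ is anticanonical.

Now let $X_A$ be anticanonical and let $A'\to A$ be surjective. We can lift $s$ to $X_A$, and then lift the pair to $A'$ by Proposition 1.2. The resulting $X_{A'}$ is anticanonical by the previous paragraph. So the functor of anticanonical deformations is smooth. By versality of the Kuranishi family, $\operatorname{Def}^{\mathrm{ac}}(X)$ is smooth too.

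(ii) If $X_\xi$ is anticanonical, then ratios of elements of $R$ of equal degree lift. Their differentials generate $\Omega_B$, so $\rho(\xi)=0$.

Conversely, suppose $\rho(\xi)=0$, and let $0\ne\sigma\in H^0(L^j)$ with $j\ge1$. We have $L^j=K_X\otimes L^{j+1}$, and a power of $L^{j+1}$ is the pullback of an ample bundle on $B$. In this situation Kollár's theorem [Ko1, 10.19] says that $R^1f_*L^j$ is torsion-free and that $H^1(B,f_*L^j)=0$. Consequently
$$H^1(X,L^j)\longrightarrow H^1(f^{-1}U,L^j)$$
is injective for every nonempty affine open $U\subset B$. It therefore suffices to lift $\sigma$ over one such $U$.

The restriction of $\sigma$ to a general fibre is a nonzero section of a torsion line bundle, so it has no zeros. Choose $U$ smooth with trivial canonical bundle, such that $f$ is smooth and $\sigma$ has no zeros over $U$. The class $\rho(\xi)|_U\in H^1(f^{-1}U,f^*T_U)$ is the obstruction to extending $f|_{f^{-1}U}$. Hence $f$ extends to a smooth proper morphism
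$$X_\xi|_{f^{-1}U}\longrightarrow U\times\operatorname{Spec}\mathbb C[\epsilon].$$
The étale cyclic cover of $f^{-1}U$ obtained by extracting a $j$th root of $\sigma$ extends over $\mathbb C[\epsilon]$. Modulo $\epsilon$, it carries a nowhere vanishing relative top form $\Omega$ which is a Galois eigenvector and satisfies $\Omega^{-j}=\sigma$. Since $U$ is affine, Deligne's theorem shows that $\Omega$ lifts to an eigenvector. The $(-j)$th power of this lift descends to a lift of $\sigma$.

(iii) For arbitrarily large $m$, a general section of $L^m$ has smooth divisor and lifts to a section of $M_A^{km}$. By Lemma 1.1, $M_A^{-j}$ has invariant cohomology for all $j\ge0$. By duality, so does $M_A^{j-k}$. These exponents cover $\mathbb Z$. ∎

A smooth closed subgerm with the full tangent space is the whole germ, so we obtain:

**Criterion 1.5.** *If $-K_X$ is semiample and $\rho=0$, for instance if $\operatorname{Hom}(\Omega_B,R^1f_*\mathcal O_X)=0$, then $X$ is unobstructed and all its infinitesimal deformations are anticanonical.*

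*Remark 1.6.* The criterion applies when $K_X$ is torsion, since $B$ is then a point. It also applies when the general fibre has irregularity zero, since $R^1f_*\mathcal O_X$ is torsion-free; this includes the case where $-K_X$ is nef and big.

The device of deforming a fibration through one of its divisors is that of [R2, Theorem 2.4]. For fibrations of Calabi–Yau manifolds see also [Ko2, B+]. The use of cyclic covers to lift pluricanonical sections goes back to Levine [Le].

## 2. Applications

We first determine the dimensions in which Sano's question has an affirmative answer.

**Theorem 2.1.** (i) *A projective manifold of dimension $\le2$ with $-K$ nef and $H^1(\mathcal O)=0$ is unobstructed.*

(ii) *In every dimension $\ge3$ there is a smooth projective rational variety $X$ with $|-K_X|$ base-point free and*
$$\operatorname{Def}(X)\cong\{xy=0\}\subset(\mathbb C^{11},0).$$

*Proof.* (i) The case of $\mathbb P^1$ is clear. A surface as in the statement either has torsion canonical bundle, and so is unobstructed, or is rational. In the rational case Riemann–Roch gives $h^0(-K)\ge K^2+1>0$. Hence $H^2(T)^\vee=H^0(\Omega^1\otimes K)$ embeds in $H^0(\Omega^1)=0$.

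(ii) It suffices to treat dimension three. Indeed, multiplying a rational manifold by a projective space changes neither $H^1(T)$ nor $H^2(T)$, and hence does not change the Kuranishi space.

*The construction.* Take seven general points $p_1,\dots,p_7\in\mathbb P^3$ and a general basis $q_0,q_1,q_2$ of the quadrics through them. These three quadrics meet transversally in eight points $p_1,\dots,p_8$. Let $Z$ be the blow-up of the eight points, with exceptional divisors $G_i$, and put $H=\mathcal O(2)(-\sum G_i)$. Then $-K_Z=2H$, and the $q_i$ are sections of $H$ without common zeros.

The smooth curve $C=\{q_0=q_1=0\}\subset Z$ maps isomorphically onto an elliptic quartic in $\mathbb P^3$ and meets each $G_i$ transversally in one point. Put
$$Z'=\operatorname{Bl}_CZ=\{\lambda_0q_0+\lambda_1q_1=0\}\subset Z\times\mathbb P^1,$$
$$C'=C\times\{(1:0)\},\qquad X=\operatorname{Bl}_{C'}Z'.$$
Let $E,E'$ be the total transforms on $X$ of the last two exceptional divisors, so that $-K_X=2H-E-E'$. The sections $q_0^2,\ q_0q_1,\ q_0q_2,\ q_1^2$ of $2H$ have base ideal $(q_0,q_1^2)$. This ideal generates $\mathcal O(-E-E')$ on $X$. Thus $|-K_X|$ is base-point free.

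Blowing up a smooth centre of codimension $\ge2$ identifies the deformation space of the pair (manifold, centre) with that of the blow-up; cf. [H]. Indeed, the derived direct image of the tangent sheaf of the blow-up is the sheaf of vector fields tangent to the centre, so tangent and obstruction spaces agree. Neither $Z$ nor $Z'$ has nonzero vector fields. We can therefore compute $\operatorname{Def}(X)$ from $\operatorname{Def}(Z)$ by taking two successive relative Hilbert schemes.

*Step 1: deformations of $Z$.* Keeping $p_1,\dots,p_5$ fixed identifies $\operatorname{Def}(Z)$ with the germ of $(\mathbb P^3)^3$ at $(p_6,p_7,p_8)$. Extend $q_0,q_1,q_2$ to a basis of the quadrics through the first seven points, depending only on $p_6,p_7$. Put $t_i=q_i(p_8)$, computed in an affine chart. By transversality, $t_0,t_1,t_2$ and the six coordinates of $p_6,p_7$ are coordinates on $\operatorname{Def}(Z)$.

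*Step 2: deformations of $C$.* We claim that the deformations $C_A\subset Z_A$ of $C$ are exactly the curves
$$q_0+u_0q_2=q_1+u_1q_2=0,\qquad u_i\in\mathfrak m_A,\quad t_i+u_it_2=0\quad(i=0,1), \tag{2.1}$$
with $u_0,u_1$ uniquely determined.

The conditions on the $u_i$ say that the two quadrics define sections of $H_A$. Such sections cut out a flat deformation of $C$, and the $u_i$ are determined by it because $q_2$ is a generator of $H$ along $C$.

Conversely, any $C_A$ embeds in $\mathbb P^3_A$ as a deformation of the elliptic quartic. The ideal $\mathcal I$ of the quartic satisfies $H^1(\mathcal I(2))=0$, so its two equations lift to quadrics containing $C_A$. The curve $C_A$ meets each $G_{i,A}$ in a section, so these quadrics pass through all eight deformed points. After a change of basis they have the form (2.1). As sections of $H_A$ they vanish on $C_A$, because the equations of the $G_{i,A}$ are not zero divisors on $C_A$. They cut out a flat deformation of $C$ containing $C_A$, hence equal to it. This proves the claim.

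Thus $\operatorname{Def}(Z')$ is smooth of dimension nine, with coordinates $p_6,p_7,u_0,u_1$ and $x=t_2$. Over it we replace $q_i$ by $q_i+u_iq_2$ for $i=0,1$, so that now $t_0=t_1=0$.

*Step 3: deformations of $C'$.* Let
$$C'_A\subset Z'_A=\{\lambda_0q_0+\lambda_1q_1=0\}$$
be a deformation of $C'$. Since $H^0(\mathcal O_{C'_A})=A$, the function $\lambda_1/\lambda_0$ on $C'_A$ is a constant $w\in\mathfrak m_A$. So giving $C'_A$ amounts to giving $w$ and a deformation of $C$ in $Z_A$ on which $q_0+wq_1$ vanishes.

By Step 2, a deformation of $C$ in $Z_A$ has equations
$$q_0+y_0q_2=q_1+yq_2=0,\qquad xy_0=xy=0 .$$
The section $q_0+wq_1$ vanishes on it exactly when $y_0=-wy$. We have therefore added two parameters $w,y$ and the single relation $xy=0$. ∎

To obtain arbitrary singularities, we need a rational manifold carrying a class which behaves like a generator of $H^1(\mathcal O)$ on an elliptic curve and which survives in every deformation. Criterion 1.5 provides this.

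**Lemma 2.2.** *Let $r\ge2$, let $Z\subset\mathbb P^{2r+1}\times\mathbb P^2$ be a smooth hypersurface of bidegree $(2,3)$, and put $M=\mathcal O_Z(2,0)$. Then:*

(i) *$Z$ is rational and $K_Z^{-1}=M^r$;*

(ii) *$M^{-1}$ has no cohomology, $H^q(\mathcal O_Z)=0$ for $q>0$, $H^1(M)=\mathbb C$, and $H^q(M)=0$ for $q>1$;*

(iii) *$Z$ is unobstructed, $M$ extends uniquely to every $Z_A$, and all powers of $M_A$ have invariant cohomology.*

*Proof.* The generic fibre of $Z\to\mathbb P^2$ is a smooth quadric in at least six variables over $\mathbb C(\mathbb P^2)$. It has a rational point by the Tsen–Lang theorem, so $Z$ is rational. Adjunction gives the rest of (i). Assertion (ii) follows from the Künneth formula and the sequences
$$0\to\mathcal O(2a-2,-3)\to\mathcal O(2a,0)\to M^a\to0,\qquad a=-1,0,1 .$$

Let $f:Z\to\mathbb P^{2r+1}$ be the projection. The sequence for $a=0$ gives $f_*\mathcal O_Z=\mathcal O$ and $R^1f_*\mathcal O_Z=\mathcal O(-2)$. Thus $f$ is the anticanonical fibration, and
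$$\operatorname{Hom}(\Omega_{\mathbb P^{2r+1}},R^1f_*\mathcal O_Z)=H^0(T_{\mathbb P^{2r+1}}(-2))=0 .$$
Line bundles on $Z$ extend uniquely because $H^1(\mathcal O_Z)=H^2(\mathcal O_Z)=0$. Now (iii) follows from Criterion 1.5 and Theorem 1.4(iii). ∎

Here $H^1(-mK_Z)\ne0$ for every $m\ge1$. So $H^1(N_{D/Z})\neq 0$ for every pluri-anticanonical divisor $D$, and $Z$ is not covered by the criterion of [S].

Two analytic germs have the same *singularity type* if they become isomorphic after each is multiplied by a smooth germ.

**Theorem 2.3.** *Let $T$ be a scheme of finite type over $\mathbb Z$ and let $t\in T(\mathbb C)$. There are smooth projective rational varieties $X$ and $X_0$ with the following properties.*

(i) *$-K_X$ is nef, and $\operatorname{Def}(X)$ has the singularity type of $(T_{\mathbb C},t)$.*

(ii) *$|-K_{X_0}|$ is base-point free, and $\operatorname{Def}(X_0)$ has the singularity type of the vertex of an affine cone. At some point, this cone has the singularity type of $(T_{\mathbb C},t)$.*

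*In particular, the Kuranishi space of a rational manifold with base-point free anticanonical system need be neither reduced nor Cohen–Macaulay.*

The construction imitates the appearance of commuting matrices in the deformations of the product of a torus and a projective space [KS, M]. As in [V], the singularities come from configurations of points and lines. Encoding such configurations in multigraded linear algebra is familiar from Payne's work on toric bundles [P].

Let $I$ be a finite set, divided into "points" $p$ and "lines" $\ell$, and let $\Gamma$ be a set of pairs $\sigma=\{p,\ell\}$. Let $S_\Gamma$ be the scheme of configurations of points and lines in $\mathbb P^2$, indexed by $I$, which satisfy the incidences in $\Gamma$. The scheme-theoretic Mnëv–Sturmfels theorem [V, LV] says that every $(T_{\mathbb C},t)$ as above has the singularity type of some point of some $S_\Gamma$. The incidence schemes of those references also impose open conditions and fix a projective frame, which does not affect singularity types.

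Put $W=\mathbb C^3$, $W_p=\mathbb C$ and $W_\ell=\mathbb C^2$. Let $Q$ be the affine scheme of tuples
$$c=\big(a_i\in\operatorname{Hom}(W_i,W)\ \ (i\in I),\quad b_{\sigma,i}\in W_i\ \ (i\in\sigma\in\Gamma)\big)$$
satisfying
$$a_p\,b_{\sigma,p}=a_\ell\,b_{\sigma,\ell}\qquad\text{for all }\sigma=\{p,\ell\}\in\Gamma. \tag{2.2}$$
This is a cone. Let $Q^\circ$ be the open subscheme where all $a_i$ are injective and all $b_{\sigma,p}$ are nonzero. Taking the images of the $a_i$ makes $Q^\circ$ a torsor over $S_\Gamma$ under $\prod_i GL(W_i)\times\mathbb G_m^\Gamma$. Hence every singularity type of $S_\Gamma$ occurs on $Q$.

Let $r$ be the dimension of the vector space
$$\mathbf W=W\oplus\bigoplus_{i\in I}W_i\oplus\bigoplus_{\sigma\in\Gamma}\mathbb Ce_\sigma .$$
Take $(Z,M)$ as in Lemma 2.2 for this $r$, and put $Y=Z^I$. Write $M_i$ for the pullback of $M$ from the $i$th factor, and $M_\tau=\bigotimes_{i\in\tau}M_i$ for $\tau\subset I$. Define
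$$E_0=W\otimes\mathcal O_Y,\qquad E_1=\bigoplus_{i\in I}W_i\otimes M_i^{-1},\qquad E_2=\bigoplus_{\sigma\in\Gamma}M_\sigma^{-1}.$$
By Lemma 2.2(ii) and Künneth, $\mathcal O_Y$ has no higher cohomology, and $M_\tau\otimes M_{\tau'}^{-1}$ has no cohomology at all unless $\tau'\subset\tau$. Therefore
$$\operatorname{Ext}^q(E_i,E_j)=0\qquad(q>0,\ 0\le i\le j\le 2). \tag{2.3}$$

Let $\Lambda$ be the completed tensor product of $|I|$ copies of the deformation ring of $Z$. It is a power series ring by Lemma 2.2(iii). The product family over $\Lambda$ has bijective Kodaira–Spencer map, since $H^1(T_Y)=H^1(T_Z)^I$. The bundles $M_i$ and $E_j$ extend to this formal family, and we keep the same names for the extensions.

By Lemma 2.2(iii), a generator of $H^1(Z,M)$ lifts to the formal family of $Z$. Choose a Čech cocycle for such a lift, and let $\theta_i=(\theta_{i,\alpha\beta})$ be its pullback from the $i$th factor, on a product affine covering of $Y$. For every local homomorphism $\Lambda\to A$, invariance of cohomology and Künneth give
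$$H^1(Y_A,M_i)=A\,\theta_i,\qquad H^2(Y_A,M_{\{p,\ell\}})=A\,\theta_p\theta_\ell, \tag{2.4}$$
both free of rank one, with $\theta_\ell\theta_p=-\theta_p\theta_\ell$. For the same reason, a basis of $\Psi=\operatorname{Ext}^1_Y(E_2,E_0)$ lifts to cocycles over $\Lambda$. Fixing such lifts, we associate a cocycle $(\psi_{\alpha\beta})$ on $Y_A$ with every $\psi\in\Psi\otimes A$.

For a tuple $c$, define endomorphisms $N_i$ of $\mathbf W$ by
$$N_i|_{W_i}=a_i,\qquad N_pe_\sigma=b_{\sigma,\ell},\qquad N_\ell e_\sigma=b_{\sigma,p}\qquad(\sigma=\{p,\ell\}),$$
all other components being zero. Equations (2.2) say precisely that the $N_i$ commute.

Each $\theta_{i,\alpha\beta}N_i$ is a local nilpotent endomorphism of $E_0\oplus E_1\oplus E_2$. For $c\in Q(A)$, these endomorphisms commute with each other and with the $\psi_{\alpha\beta}$. Hence
$$g_{\alpha\beta}=\exp\Big(\sum_i\theta_{i,\alpha\beta}N_i+\psi_{\alpha\beta}\Big)$$
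is a multiplicative cocycle. It defines a bundle $V_{c,\psi}$ of rank $r$ on $Y_A$, with a filtration $F_0\subset F_1\subset V_{c,\psi}$ whose successive quotients are $E_0,E_1,E_2$. The extension classes of $F_1$ and of $V_{c,\psi}/F_0$ are
$$\alpha(c)=\sum_ia_i\theta_i,\qquad \beta(c)=\sum_{\sigma=\{p,\ell\}}(b_{\sigma,p}\theta_\ell+b_{\sigma,\ell}\theta_p). \tag{2.5}$$

For $c\in Q(\mathbb C)$ write $V_c=V_{c,0}$, and let $\pi:X_c\to Y$ be the projective bundle of rank one quotients of $V_c$.

**Proposition 2.4.** *For every $c\in Q(\mathbb C)$, the space $\operatorname{Def}(X_c)$ has the singularity type of $(Q,c)$.*

*Proof.* Write $V=V_c$ and $X=X_c$. Let $h$ be the functor prorepresented by the formal germ
$$\operatorname{Spf}\Lambda\times(Q,c)\times(\Psi,0).$$
The bundles above define a morphism from $h$ to the deformation functor of $X$. We show that this morphism is smooth. The ring of $h$ is then a power series ring over the completed local ring of $\operatorname{Def}(X)$, and the proposition follows from Artin's theorem [A] that formally isomorphic analytic germs are isomorphic.

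We begin with an observation.

$(*)$ *If a bundle on $Y_A$ has a filtration $F_0\subset F_1$ with successive quotients identified with $E_0,E_1,E_2$, then its two extension classes are $\alpha(c')$ and $\beta(c')$ for a unique $c'\in Q(A)$.*

Indeed, by (2.4) and the vanishing preceding (2.3), the classes have the form (2.5) for a unique tuple $c'=(a',b')$ with entries in $A$. The class $\beta(c')$ lifts to $\operatorname{Ext}^1(E_2,F_1)$, so the Yoneda product $\alpha(c')\beta(c')$ vanishes. The $\sigma$-component of this product is
$$(a'_p\,b'_{\sigma,p}-a'_\ell\,b'_{\sigma,\ell})\,\theta_p\theta_\ell .$$
By (2.4), the tuple $c'$ satisfies (2.2). This proves $(*)$.

*Step 1: lifting.* Let $A'\to A$ be a surjection with one-dimensional kernel, and let $z=(\lambda,c_A,\psi)\in h(A)$. Write $Y_A,V_A,X_A$ for the associated objects. Assuming that $X_A$ lifts to some $X_{A'}$, we show that $z$ lifts to $h(A')$.

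Since $R^1\pi_*\mathcal O_X=0$, the ringed space $Y_{A'}=(Y,\pi_*\mathcal O_{X_{A'}})$ is a flat lifting of $Y_A$. The tautological line bundle on $X_A$ lifts to $X_{A'}$, because $H^2(\mathcal O_X)=0$. Its direct image is a vector bundle $V_{A'}$ lifting $V_A$, because $R^1\pi_*\mathcal O_X(1)=0$.

The liftings of $Y_A$ form a torsor under $H^1(T_Y)$. As $\Lambda$ is a power series ring with bijective Kodaira–Spencer map, the lifting $Y_{A'}$ is induced by some $\lambda':\Lambda\to A'$ lifting $\lambda$.

The obstruction to lifting $F_0\subset V_A$ to a subbundle of $V_{A'}$ lies in $\operatorname{Ext}^1(E_0,V/E_0)$. Once this is done, the obstruction to lifting $F_1/F_0$ lies in $\operatorname{Ext}^1(E_1,E_2)$. Both groups vanish by (2.3). Since also $\operatorname{Ext}^1(E_j,E_j)=0$, the identifications of the successive quotients with $E_0,E_1,E_2$ lift to $A'$.

Now $(*)$ gives $c'\in Q(A')$, which lifts $c_A$ by uniqueness. Together with $\lambda'$ and any lift of $\psi$, it gives a lift of $z$.

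*Step 2: surjectivity on tangent spaces.* There is an exact sequence
$$H^1(Y,\mathcal End\,V)\to H^1(X,T_X)\to H^1(Y,T_Y),$$
and the directions of $\Lambda$ map onto the last term. It remains to show that $T_cQ\oplus\Psi$ maps onto the first term.

Let $\mathfrak n\subset\mathcal End\,V$ be the sheaf of endomorphisms which strictly lower the filtration. The quotient $\mathcal End\,V/\mathfrak n$ is an iterated extension of the sheaves $\mathcal Hom(E_i,E_j)$ with $i\le j$. By (2.3), the map $H^1(\mathfrak n)\to H^1(\mathcal End\,V)$ is onto. We also have an exact sequence
$$\Psi\to H^1(\mathfrak n)\to\operatorname{Ext}^1(E_1,E_0)\oplus\operatorname{Ext}^1(E_2,E_1).$$

A class $\gamma\in H^1(\mathfrak n)$ defines a filtered first-order deformation of $V$ with constant successive quotients. Its image in the last term is the derivative of the two extension classes. By $(*)$, this derivative comes from a vector $\dot c\in T_cQ$. Differentiating $g_{\alpha\beta}$ along $\dot c$ gives a class in $H^1(\mathfrak n)$ with the same image as $\gamma$. The difference of the two classes comes from $\Psi$, and is realized by varying $\psi$. This proves surjectivity.

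Finally, $H^1(T_X)$ acts transitively on the liftings of $X_A$ to $A'$. By Step 2, the lift of $z$ found in Step 1 can therefore be adjusted so that it induces the given $X_{A'}$. This is the required smoothness. ∎

*Proof of Theorem 2.3.* Choose $I$, $\Gamma$ and $c\in Q^\circ(\mathbb C)$ such that $(Q,c)$ has the singularity type of $(T_{\mathbb C},t)$. Let $X=X_c$, and let $X_0$ be the variety attached to the vertex $0\in Q$. Both are projective bundles over the rational manifold $Y$, so both are rational. Their Kuranishi spaces are as claimed, by Proposition 2.4.

It remains to check positivity. We have $K_Y^{-1}=M_I^r$ and
$$(\det V_c)^{-1}=\bigotimes_iM_i^{d_i},\qquad d_i=\dim W_i+\#\{\sigma\in\Gamma: i\in\sigma\}.$$
The canonical bundle formula for a projective bundle gives
$$K_{X_c}^{-1}=\big(\mathcal O(1)\otimes\pi^*M_I\big)^{r}\otimes\pi^*\Big(\bigotimes_iM_i^{d_i}\Big).$$
The second factor is globally generated. The bundle $V_c\otimes M_I$ is an iterated extension of globally generated line bundles of the form $M_{I\smallsetminus\tau}$. It is therefore nef, and so is $-K_{X_c}$. For $c=0$ it is the direct sum of these line bundles, so $-K_{X_0}$ is globally generated.

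The nonreduced locus and the non-Cohen–Macaulay locus of $Q$ are closed and invariant under scaling. Each contains the vertex as soon as it is nonempty, which proves the last assertion. ∎

*Remark 2.5.* By Yau's theorem, the varieties of Theorems 2.1(ii) and 2.3(ii) carry Kähler metrics of nonnegative Ricci curvature. Thus unobstructedness, which holds for zero and for positive Ricci curvature, fails for nonnegative Ricci curvature even on simply connected manifolds. We do not know whether Theorem 2.3(i) remains true with "semiample" in place of "nef".
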